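# A short proof of the Chatterjee–Lafferty theorem on denoising flows on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Lafferty showed that the risk of least squares for tree flows is not monotone in the depth of the tree, and can exceed the minimax risk by a power of the number of vertices. We give a short, self-contained proof. It uses no covering numbers, chaining, tangent cones, Fano inequality or codes. It also improves their finite-sample upper bounds and removes the extra logarithms.

## 1. Statement and background

Let $T$ be a tree with root $o$, $n\ge2$ vertices, height $h$ and $L$ leaves. A *flow* is a nonnegative vector $x$ on the vertices whose value at each vertex is at least the sum of its values at the children. Write $\mathcal F$ for the cone of flows and $\mathcal F_V=\{x\in\mathcal F:x_o\le V\}$.

We observe $Y=\mu+Z$, where $\mu\in\mathcal F$ and $Z\sim N(0,\sigma^2I)$. The least squares estimator $\hat\mu$ is the projection of $Y$ onto $\mathcal F$. We do not divide risks by $n$:
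$$
R(\mu)=\mathbb E\|\hat\mu-\mu\|^2,\qquad
R_{\rm LS}=\sup_{\mu\in\mathcal F_V}R(\mu),\qquad
R^*=\inf_{\tilde\mu}\sup_{\mu\in\mathcal F_V}\mathbb E\|\tilde\mu-\mu\|^2 .
$$
The *$(m,l)$-spider* is a root with $m$ paths ("legs") of $l$ vertices attached, so $n=ml+1$.

The main result of Chatterjee and Lafferty [CL], displayed in their Figure 3, is the following.

**Theorem 1.** *Fix $V,\sigma>0$ and $\alpha\in[0,1]$. Let $m=\lceil N^\alpha\rceil$ and $l=\lceil N^{1-\alpha}\rceil$, with $N\to\infty$. Up to logarithmic factors, the risks on the $(m,l)$-spider have these orders:*

| | $0\le\alpha\le\frac13$ | $\frac13\le\alpha\le\frac12$ | $\frac12\le\alpha\le1$ |
|---|---|---|---|
| $R_{\rm LS}$ | $n^{1/3}$ | $n^{\alpha}$ | $n^{1-\alpha}$ |
| $R^*$ | $n^{1/3}$ | $n^{(1-\alpha)/2}$ | $n^{(1-\alpha)/2}$ |

We prove it in a finite-sample form. Let $H_l=\sum_{k\le l}1/k$. Let $\xi,\xi_1,\xi_2,\dots$ be independent standard normals, and put $\gamma_q=\mathbb E\max(0,\xi_1,\dots,\xi_q)$. Thus $\gamma_q\ge\gamma_1=(2\pi)^{-1/2}$.

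**Theorem 2.** *Let $V,\sigma>0$.*

**(A)** *On every tree, with $B=\sigma\sqrt{2(h+1)\log(eL)}$,*
$$R_{\rm LS}\le B^2+2BV,\qquad R^*\le BV.$$

*On every $(m,l)$-spider the following also hold.*

**(B)** $\;R_{\rm LS}\le3(\sigma^2V)^{2/3}(ml)^{1/3}+\sigma^2(1+mH_l/2)$.

**(C)** *With $k=\min(m,l)$, we have* $\;R(0)\ge\frac12\sigma^2k\,\gamma_{\lfloor m/k\rfloor}^2\ge\sigma^2k/(4\pi)$.

**(D)** *For every integer $1\le k\le m$,*
$$R^*\ge\tfrac18\min\{V^2l/k,\ \sigma^2k\log(1+\lfloor m/k\rfloor)\}.$$

**(E)** *For all $v_1,\dots,v_m\ge0$ with sum at most $V$,*
$$R^*\ge\tfrac1{32}\sum_{i=1}^m\min\{v_i^2l,\ (\sigma^2v_i)^{2/3}l^{1/3},\ \sigma^2l\}.$$

Section 2 is the whole proof of both theorems. Section 3 recovers all ten theorems of [CL, §2], including those on shallow trees. A few statements there are false as printed, and we give counterexamples and corrected forms. The corrections do not affect Theorem 1.

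### Previous work

The proof in [CL] uses a different tool for almost every bound. It is the only proof I know of the least squares half of Theorem 1. For a single path, (B) is, up to constants, Zhang's bound for isotonic regression [Z].

Wang [W] recently determined $R^*$ up to constants on every tree and gave an efficient estimator attaining it. Wang also showed that least squares with a *known* root value loses at most a factor of order $(\log n)^{2/5}$. This contains the minimax half of Theorem 1 and is far more general. The proofs use multiscale covers, a Fano inequality for overlapping blocks, and Chatterjee's fixed-point theorem [C]. The least squares theorem of [W] does not concern the cone projection $\hat\mu$. We do not reprove Wang's general formula.

### What is new

| Bound | Proof in [CL] | Proof here |
|---|---|---|
| (A), least squares | Fixed-point theorem [C], Maurey's covering argument, Dudley's integral | The largest noise sum on a root path |
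| (A), minimax | The same cover, and an oracle inequality for nets | The same maximum |
| (B) | Oracle inequality [B], tangent cones, dimension of the monotone cone, step approximation | One integral over level sets |
| (C) | A test vector | The same idea, repaired |
| (D), (E) | Fano, Varshamov–Gilbert, Assouad, Pinsker | One variance computation |

The bounds also improve. Part (A) replaces $\log^3n$ by $\log n$ in [CL, Theorem 2.5], where the authors suspected an artifact. Part (B) removes the logarithm from the $n^{1/3}$ term of [CL, Theorem 2.4].

Several ideas have classical sources. The argument for (A) is the "slow rate" argument for the lasso, which Slawski and Hein [SH] adapted to nonnegative least squares. Leaks are used to parametrize flows in both [CL] and [W]. Studying monotone estimators through level sets goes back to Groeneboom [G]. Lemma 4 combines Le Cam's mixture method with Assouad's product prior.

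## 2. The proof

By scaling, take $\sigma=1$. The projection $\hat x$ of $Y$ onto a closed convex set $K$ satisfies
$$\langle Y-\hat x,\,x-\hat x\rangle\le0\qquad(x\in K).\tag{1}$$
If $\mu\in K$, taking $x=\mu$ shows that the error $\Delta=\hat x-\mu$ satisfies
$$\|\Delta\|^2\le\langle Z,\Delta\rangle.\tag{2}$$

### 2.1 Proof of (A)

Let $p_v$ be the indicator of the path from $o$ to $v$. For a flow $x$, let $\lambda_v\ge0$ be the *leak* at $v$, that is, $x_v$ minus the sum over the children of $v$. The leaks in the subtree rooted at $u$ sum to $x_u$. So $x=\sum_v\lambda_vp_v$ and $\sum_v\lambda_v=x_o$. Hence
$$\langle Z,x\rangle\le Mx_o,\qquad\text{where } M=\max_v\langle Z,p_v\rangle_+ .$$

Along each of the $L$ root-to-leaf paths, the sums $\langle Z,p_v\rangle$ form a Gaussian walk of at most $h+1$ steps. Doob's exponential maximal inequality and a union bound give $\mathbb P(M^2>u)\le\min\{1,Le^{-u/(2h+2)}\}$. Integrating gives $\mathbb EM^2\le B^2$.

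For $K=\mathcal F_V$ or $K=\mathcal F$, inequality (2) now yields
$$\mathbb E\|\Delta\|^2\le\mathbb E\langle Z,\hat x\rangle\le\mathbb E[M\hat x_o].$$
If $K=\mathcal F_V$, then $\hat x_o\le V$, so $R^*\le BV$. If $K=\mathcal F$, then $\hat x_o\le V+\|\Delta\|$, so
$$M\hat x_o\le MV+\tfrac12M^2+\tfrac12\|\Delta\|^2 .$$
Rearranging gives $R(\mu)\le B^2+2BV$. ∎

### 2.2 Proof of (B)

We use Kac's formula [K], and include Dyson's proof of it. Let $S_k=X_1+\dots+X_k$ have i.i.d. integrable steps, and let $W_k=\max(0,S_1,\dots,S_k)$. If $S_k\le0$, then $W_k=W_{k-1}$. If $S_k>0$, then $W_k=X_1+W'$, where $W'$ is the same maximum for the steps $X_2,\dots,X_k$. The pairs $(W',S_k)$ and $(W_{k-1},S_k)$ have the same law, so
$$\mathbb EW_k-\mathbb EW_{k-1}=\mathbb E[X_1;\,S_k>0]=\mathbb E(S_k/k)_+ .$$
For a Gaussian walk with drift $-s<0$, summing over $k$ gives
$$g(s):=\mathbb E\max_{0\le k\le l}\sum_{j\le k}(\xi_j-s)=\sum_{k=1}^l\mathbb E\big(\xi/\sqrt k-s\big)_+ .\tag{3}$$
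Since $\mathbb E\xi_+^2=\frac12$, it follows that
$$g(s)\le\mathbb E\int_0^\infty\big(\xi/\sqrt y-s\big)_+dy=\frac1{2s},\qquad\int_0^\infty g(s)\,ds=\frac{H_l}4.\tag{4}$$

**Lemma 3.** *Let $\mathcal M=\{x\in\mathbb R^l:x_1\ge\dots\ge x_l\ge0\}$, let $\theta\in\mathcal M$, and let $Z\sim N(0,I_l)$. Put $Q(x)=2\langle Z,x-\theta\rangle-\|x-\theta\|^2$. Then*
$$\mathbb E\sup_{x\in\mathcal M}Q(x)\le3\theta_1^{2/3}l^{1/3}+H_l/2 .$$

*Proof.* For $t>0$, write $\{j:\theta_j>t\}=\{1,\dots,b_t\}$. Let $I_t$ be the symmetric difference of this set and $\{j:x_j>t\}$. Both sets are initial segments, so $I_t$ has the form $(b_t,b_t+k]$ or $(b_t-k,b_t]$. The endpoint $b_t$ depends on neither $x$ nor $Z$.

An index $j$ lies in $I_t$ when $t$ is between $\theta_j$ and $x_j$. Integrating one coordinate at a time therefore gives
$$Q(x)=2\int_0^\infty\sum_{j\in I_t}\big(\pm Z_j-|t-\theta_j|\big)\,dt,\tag{5}$$
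with sign $+$ for $j>b_t$ and $-$ for $j\le b_t$.

Fix $s>0$. For $t<\theta_1$, replace $|t-\theta_j|$ by $s$. This increases the right side by at most $2\int_0^s(s-u)\,du=s^2$ for each $j$. For $t\ge\theta_1$, we have $b_t=0$ and $|t-\theta_j|\ge t-\theta_1$. Thus
$$Q(x)\le ls^2+2\int_0^{\theta_1}\sum_{j\in I_t}(\pm Z_j-s)\,dt+2\int_{\theta_1}^\infty\sum_{j\in I_t}\big(Z_j-(t-\theta_1)\big)\,dt .$$

Whatever $x$ is, the first integrand is at most the sum of the maxima of two walks with drift $-s$, running left and right from $b_t$. The second is at most the maximum of one walk with drift $-(t-\theta_1)$. By (4),
$$\mathbb E\sup_xQ(x)\le ls^2+4\theta_1g(s)+2\int_0^\infty g\le ls^2+\frac{2\theta_1}s+\frac{H_l}2 .$$
Take $s=(\theta_1/l)^{1/3}$, or let $s\to0$ if $\theta_1=0$. ∎

By (2), $\|\Delta\|^2\le2\langle Z,\Delta\rangle-\|\Delta\|^2$. The right side is a sum over the root and the legs. The root contributes at most $Z_o^2$, and Lemma 3 bounds each leg. Let $v_i$ be the first value of $\mu$ on leg $i$. Then $\sum_iv_i\le V$, so $\sum_iv_i^{2/3}\le m^{1/3}V^{2/3}$ by concavity. This proves (B). ∎

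### 2.3 Proof of (C)

Let $\mu=0$, and let $x$ be any flow, possibly depending on $Z$. Applying (1) to the flow $\hat\mu+x$ gives $\langle Z,x\rangle\le\langle\hat\mu,x\rangle$. Hence
$$\|\hat\mu\|^2\ge2\langle Z,x\rangle-\|x\|^2.\tag{6}$$

Form $k$ disjoint groups of $q=\lfloor m/k\rfloor$ legs. In each group, select the leg with the largest noise sum, provided that sum is positive. Let $x$ equal $a>0$ on the selected legs, $ka$ at the root, and $0$ elsewhere. This is a flow, and
$$\mathbb E\langle Z,x\rangle=ak\sqrt l\,\gamma_q,\qquad\|x\|^2\le a^2(k^2+kl)\le2a^2kl .$$
Take $a=\gamma_q/(2\sqrt l)$ in (6). ∎

### 2.4 Proof of (D) and (E)

**Lemma 4.** *Let $u_{ij}$ $(1\le i\le k,\ 1\le j\le q)$ be mutually orthogonal vectors with $\|u_{ij}\|=r_i$ and $r_i^2\le\log(1+q)$. Put $u_{i0}=0$. Suppose that, for some $\theta$, the set $K$ contains $\theta+\sum_iu_{iJ_i}$ for all $J\in\{0,\dots,q\}^k$. Then the minimax risk over $K$ is at least $\frac18\sum_ir_i^2$.*

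*Proof.* Translate so that $\theta=0$. Draw the $J_i$ independently, equal to $0$ with probability $\frac12$ and otherwise uniform on $\{1,\dots,q\}$. Given an estimator, let $w_i$ be its projection onto the span of $u_{i1},\dots,u_{iq}$. Its loss is at least $\sum_i\|w_i-u_{iJ_i}\|^2$.

Fix $i$ and condition on the other coordinates of $J$. Let $\mathbb E_0$ denote expectation given $J_i=0$. The likelihood ratio of $J_i\ne0$ to $J_i=0$ is
$$\Lambda=\frac1q\sum_{j=1}^q\exp\big(\langle Y,u_{ij}\rangle-r_i^2/2\big).$$
Given $J_i=0$, the summands are independent, with mean $1$ and variance $e^{r_i^2}-1\le q$. So $\mathbb E_0|\Lambda-1|\le1$, and
$$\mathbb E_0\min(1,\Lambda)=1-\tfrac12\mathbb E_0|\Lambda-1|\ge\tfrac12 .$$
By the triangle inequality, the $i$th term of the loss has expectation at least
$$\tfrac12\,\mathbb E_0\big[\|w_i\|^2+\Lambda\,(r_i-\|w_i\|)^2\big]\ge\tfrac14r_i^2\,\mathbb E_0\min(1,\Lambda)\ge\tfrac18r_i^2 .\qquad∎$$

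**Proof of (D).** Form $k$ disjoint groups of $q=\lfloor m/k\rfloor$ legs. Let $\theta$ be $V$ at the root and $0$ elsewhere. Let $u_{ij}$ be $a$ times the indicator of leg $j$ in group $i$, where $a^2=\min\{V^2/k^2,\ \log(1+q)/l\}$. Since $ka\le V$, Lemma 4 applies with $K=\mathcal F_V$. ∎

**Proof of (E).** Consider one leg with budget $v>0$, and an integer $1\le k\le l$. Starting at the top, mark $k$ consecutive blocks of length $b=\lfloor l/k\rfloor\ge l/(2k)$. Put $a^2=\min\{v^2/k^2,\ 1/(2b)\}$. Let $\theta$ equal $(k-i)a$ on block $i$ and $0$ after the last block. Let $u_{i1}$ be $a$ times the indicator of block $i$.

Adding any subset of the $u_{i1}$ to $\theta$ gives a nonincreasing sequence in $[0,v]$. Also $r_i^2=a^2b\le\frac12<\log2$. Put $\rho=(v^2l)^{1/3}$ and choose $k=\max\{1,\lfloor\min(\rho,l)\rfloor\}$. Then
$$\sum_ir_i^2\ge\tfrac12\min\{\rho^3/k^2,\ k\}\ge\tfrac14\min\{\rho^3,\rho,l\}.$$
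Do this on every leg with positive budget, put $V$ at the root, and apply Lemma 4 with $q=1$ to all the blocks together. ∎

### 2.5 Proof of Theorem 1

Part (B) gives the upper bounds on $R_{\rm LS}$ for $\alpha\le\frac12$, and (A) gives them for $\alpha\ge\frac12$. For $R^*$, use $R^*\le R_{\rm LS}$ when $\alpha\le\frac13$, and (A) otherwise.

For $\alpha\le\frac13$, part (E) with $v_i=V/m$ gives
$$R_{\rm LS}\ge R^*\gtrsim\min\{l/m,\ n^{1/3}\}\asymp n^{1/3}.$$
For $\alpha\ge\frac13$, part (C) gives $R_{\rm LS}\gtrsim\min(m,l)$. Part (D) with $k=\min(m,\lceil\sqrt l\,\rceil)\asymp\sqrt l$ gives $R^*\gtrsim\sqrt l$. ∎

## 3. The individual statements of [CL]

This section checks that nothing is lost in finite samples. Numbers and corrections refer to the arXiv version of February 2016; I have not compared the journal version. As in [CL], we identify $m$ with $n^\alpha$ and $l$ with $n^{1-\alpha}$. We take $n\ge3$ and $0<\epsilon\le1$, and use the textbook bound $\gamma_q\ge c\sqrt{\log(1+q)}$.

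### Upper bounds

**Theorem 2.1.** Since $L\le n-h$, Bernoulli's inequality gives $(n/h)^h\ge1+L\ge\sqrt{eL}$. So $B^2\le8\sigma^2h^2\log(n/h)$, and (A) implies the stated bound
$$R_{\rm LS}\le C\big(\sigma^2h^2\log(n/h)+V\sigma h\sqrt{\log(n/h)}\big).$$

**Theorem 2.4.** The stated bound is $2(\sigma^2V\log(en))^{2/3}n^{1/3}+\sigma^2m\log(en)$. It follows from (B) with these constants, because $3\le2(\log(en))^{2/3}$ and $1+H_l/2\le\log(e(l+1))$.

**Theorems 2.5 and 2.11.** On a spider, (A) gives
$$R_{\rm LS}\le4\sigma^2l\log(em)+4V\sigma\sqrt{l\log(em)},\qquad R^*\le2V\sigma\sqrt{l\log(em)}.$$
Both are stronger than the stated bounds. Corollary 2.6 just combines Theorems 2.4 and 2.5 for fixed $V$ and $\sigma$.

### Lower bounds on shallow trees

**Theorem 2.2.** Suppose $kq^{h+1}<n$. We claim that $T$ contains $k$ disjoint sets of $q$ siblings. Otherwise, take a maximal family of such sets and cut the edge above each member. This leaves at most $(k-1)q+1\le kq$ trees in which every vertex has fewer than $q$ children. Each has at most $q^h$ vertices, a contradiction.

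Let $z_i$ be the parent of the $i$th set. Apply Lemma 4 with $\theta=a\sum_ip_{z_i}$, and with $u_{ij}$ equal to $a$ times the indicator of the $j$th sibling in set $i$. Every resulting vector is $a$ times a sum of $k$ root paths, so it lies in $\mathcal F_V$ if $a\le V/k$. As in (D),
$$R^*\ge\tfrac18\min\{V^2/k,\ \sigma^2k\log(1+q)\}.$$
For $k<n$, the largest admissible $q$ satisfies $q\ge1$ and $(1+q)^{h+1}\ge n/k$. The choices $k=1$, $k=\lfloor V/(\sigma\sqrt{\log n})\rfloor$ and $k=n-1$ give
$$
R^*\ge\begin{cases}
V^2/(8h+8),&V\le\sigma\sqrt{\log n},\\
\epsilon V\sigma\sqrt{\log n}/(16h+16),&\sigma\sqrt{\log n}<V\le\sigma n^{1-\epsilon},\\
\sigma^2(n-1)/16,&V>\sigma n .
\end{cases}
$$
This is the stated result for bounded $h$. As in the proof in [CL], the constants depend on the depth bound.

**Theorem 2.3.** Let $v$ be the leaf with the largest noise. In (6), take $x=ap_v$ if $Z_v>0$, and $x=0$ otherwise. The noise at internal vertices is independent of this choice, so $R(0)\ge2a\sigma\gamma_L-a^2(h+1)$. Optimizing over $a$ and using $n\le1+Lh$ gives
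$$R(0)\ge\frac{\sigma^2\gamma_L^2}{h+1}\ge\frac{c\,\sigma^2\log(n/h)}h .$$

### Lower bounds on spiders, with three corrections

**Theorems 2.7 and 2.8.** Theorem 2.8 is (E). The same construction on one leg gives Theorem 2.7, on bounded monotone sequences, with $\frac1{32}$ in place of $\frac1{192}$.

**Corollary 2.9.** Part (E) with $v_i=V/m$ gives $R^*\gtrsim(\sigma^2V)^{2/3}n^{1/3}$ for $n^{(3\alpha-1)/2}\le V/\sigma\le n$. The printed lower endpoint $n^{3\alpha-1}$ is wrong. For $\alpha=0$, $\sigma=1$ and $V=1/n$, the zero estimator has risk at most $1/n$, while the claimed bound has order $n^{-1/3}$.

**Theorem 2.10.** Let $\alpha>\frac13$ and $y=V\sqrt l/(\sigma\sqrt{\log n})$. Part (D) with $k=\max(1,\lfloor y\rfloor)$ gives
$$
R^*\gtrsim\begin{cases}
V^2l,&y\le1,\\
\epsilon V\sigma\sqrt{l\log n},&y>1\text{ and }V\le\sigma n^{(3\alpha-1)/2-\epsilon}.
\end{cases}
$$
The printed range extends to $V=\sigma n^{(1+\alpha)/2-\epsilon}$. For $\alpha<1$ this is false, and our exponent is the largest possible. Indeed, let $V=\sigma n^\beta$ with $\beta>(3\alpha-1)/2$. Then (B) gives
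$$R^*\lesssim\sigma^2\big(n^{(2\beta+1)/3}+n^\alpha\log n\big)=o\big(V\sigma\sqrt l\,\big).$$

**Theorem 2.12.** This is $R_{\rm LS}\ge c\,\sigma^2\min(m,l)$, which follows from (C). The printed constant $c=\pi^2$ is wrong: for $m=l=100$ and small $V$, (B) gives $R_{\rm LS}<300\sigma^2$. The test vector in [CL] can also have negative entries, which §2.3 avoids. For fixed $\alpha\ne\frac12$ and large $n$, the printed inequality does hold, by the next section.

## 4. Complement: the logarithms

The same tools show that, on every spider,
$$R(0)\ge c\,\sigma^2\min(m,l)\,\log\frac{e\max(m,l)}{\min(m,l)} .\tag{7}$$
For $m\ge l$ this is (C). So let $m<l$ and $\sigma=1$, and put $\tau=m^{-1/2}$.

On each leg, let $k_t$ be the smallest maximizer of $\sum_{j\le k}(Z_j-t)$ over $0\le k\le l$. It is nonincreasing in $t$. Set $x_j=\int_0^\tau\mathbf 1\{j\le k_t\}\,dt$ on that leg, and $x_o=m\tau$. Then $x$ is a flow. By (6), and by (5) with $\theta=0$,
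$$R(0)\ge2m\int_0^\tau g(t)\,dt-m .$$
For $l^{-1/2}\le t\le1$, the terms with $k\le t^{-2}$ in (3) give $g(t)\ge\kappa/(2t)$, where $\kappa=\mathbb E(\xi-1)_+$. Hence $R(0)\ge m\big(\frac\kappa2\log(l/m)-1\big)$. Together with (C), this proves (7).

For fixed $V$ and $\sigma$, we therefore have these orders up to constants:

- $R_{\rm LS}\asymp R^*\asymp n^{1/3}$ for $0\le\alpha<\frac13$.
- $R_{\rm LS}\asymp n^{\min(\alpha,1-\alpha)}\log n$ for $\frac13\le\alpha\le1$, $\alpha\ne\frac12$.
- $R^*\asymp\sqrt{n^{1-\alpha}\log n}$ for $\frac13<\alpha<1$.

By (7) and (A), $R_{\rm LS}/R^*\to\infty$ for every $\alpha$ in the closed interval $[\frac13,1]$.
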